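\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal series law for electron transport through chains of C$_{20}$ cages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
First-principles calculations have shown that C$_{20}$ dimers conduct much less than monomers, and have traced the loss to the junction between the cages. We prove a bound that quantifies this loss for chains of any length. If the cages are joined by single-channel junctions with hoppings $v_j$, the geometric mean of the conductance over an energy window of width $W\ge 4\max_j v_j$ is at most G$_0\prod_j\sin^2(2\pi v_j/W)$. The bound holds for arbitrary cage Hamiltonians, orientations, and electrodes, and for every length it is the best possible one in terms of $v_j$ and $W$. We also treat multichannel junctions, and we determine the smallest decay constant that a long chain can sustain over a given energy range.
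\end{abstract}

\maketitle

The use of molecules as wires rests on how their conductance changes when they are linked into chains \cite{Datta}. Fullerenes are natural building blocks, and the smallest of them, C$_{20}$, has been synthesized \cite{Prinzbach} and predicted to form stable chains \cite{Miyamoto}. A designer can rotate, distort, or dope the cages and can change the electrodes. It is therefore important to know which losses can be removed by such means and which are forced by the junctions between the cages.

Earlier calculations disagree on the length dependence. Roland {\it et al.} \cite{Roland} found short C$_{20}$ chains to be essentially metallic. Otani {\it et al.} \cite{Otani}, using other orientations, obtained 1.57 and 0.83 G$_0$ (G$_0=2e^2/h$) for monomers but only 0.18 and 0.17 G$_0$ for dimers, and they located the additional scattering at the C$_{20}$-C$_{20}$ junction. Later, Ono and Hirose \cite{Ono} found the same bottleneck in C$_{60}$ dimers and showed that doping lifts it at the Fermi level.
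The general theories do not say how far such a recovery can go. The complex-band theory of tunneling \cite{Magoga,Prodan} applies to periodic chains at energies in a gap. Bounds for barriers in series at a fixed energy \cite{Boonserm} allow perfect transmission through any number $n\ge2$ of equal barriers. Anderson {\it et al.} \cite{Anderson} showed that the logarithms of the transmissions add on average, but assumed random phases between the barriers. For infinite chains with one orbital per site and hopping $v$, the absolutely continuous spectrum has measure at most $4v$ \cite{Deift}, which gives no attenuation rate for a finite chain of molecules.

In this paper, we derive a series law that needs neither periodicity nor random phases. Consider $N=n+1\ge2$ cages joined by $n$ junctions with hopping matrices $V_j$. Let $\tau_k(E)$ be the channel transmissions and $T=\sum_k\tau_k$ the conductance in units of G$_0$. Let $\langle\cdot\rangle_B$ denote the average over a window $B$, which may be any bounded set of energies of measure $W>0$. We obtain three results.
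(1) If all junctions have rank $M$, and $v_a$ ($a=1,\dots,nM$) are their nonzero singular values, then
\begin{equation}
\langle\ln(\tau_1\cdots\tau_M)\rangle_B\le\sum_a\ln\sin^2\theta_a,\qquad
\theta_a=\min\left(\frac{2\pi v_a}{W},\frac{\pi}{2}\right).
\label{law}
\end{equation}
For every $n$, $M$, $\{v_a\}$, and interval $B$, the right side is the exact supremum over all molecules and electrodes. For $M=1$, the left side is $\langle\ln T\rangle_B$.
(2) For junctions of arbitrary ranks, the total conductance obeys
\begin{equation}
\langle\ln T\rangle_B\le\sum_{j=1}^n\ln\Theta_j^2,\qquad \Theta_j=\frac{2\pi\|V_j\|_1}{W},
\label{total}
\end{equation}
where $\|V_j\|_1$ is the sum of the singular values. The constant $2\pi$ cannot be lowered.
(3) If $M=1$ and all $v_a\le v$, then for every decay constant $\beta>0$,
\begin{equation}
\left|\{E:\ T(E)\ge e^{-\beta n}\}\right|\le\frac{2\pi v}{\arcsin e^{-\beta/2}},
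\label{decay}
\end{equation}
and this is optimal as $n\to\infty$. The supremum $J_n$ of $\int T\,dE$ over these chains satisfies
\begin{equation}
4v\left(1+\frac{1}{\pi^2n}\right)\le J_n\le 4v\left(1+\frac{1}{2n-1}\right).
\label{current}
\end{equation}
We are not aware of an earlier optimal bound of this kind for junctions in series. The strategy of applying the Poisson formula to a causal response goes back to the theory of broadband matching \cite{Fano}.

Our model is a self-adjoint one-electron Hamiltonian in an orthonormal basis,
\begin{equation}
H=H_0+\sum_{j=1}^n(V_j+V_j^\dagger),\qquad H_0=H_1\oplus\cdots\oplus H_N .
\end{equation}
The inner cages $H_2,\dots,H_n$ are arbitrary finite Hermitian matrices. The end pieces $H_1$ and $H_N$ each contain a cage together with its electrode. The only structural assumption is that $V_j$ has finite rank and connects the pieces $j$ and $j+1$. By the singular value decomposition, $V_j=L_jR_j^\dagger$, where the columns of $L_j$ lie in piece $j$, those of $R_j$ lie in piece $j+1$, and $L_j^\dagger L_j=R_j^\dagger R_j$ is the diagonal matrix of nonzero singular values.

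Put $C=(L_1,R_1,\dots,L_n,R_n)$, and let $\sigma$ exchange the two sides of every junction, so that $H=H_0+C\sigma C^\dagger$. For ${\rm Im}\,z>0$, define ${\cal G}=(z-H)^{-1}$ and
\begin{equation}
Q=\sigma-C^\dagger(z-H_0)^{-1}C,\qquad Q^{-1}=\sigma+\sigma C^\dagger{\cal G}C\sigma,
\label{Q}
\end{equation}
where the second relation is the Dyson equation. The matrix $Q$ is block tridiagonal with $2n$ block rows. Its first and last diagonal blocks are $-m_L$ and $-m_R$, where $m_L=L_1^\dagger(z-H_1)^{-1}L_1$ and $m_R=R_n^\dagger(z-H_N)^{-1}R_n$.
Values at a real energy mean limits $z\to E+i0$. For almost every $E$, the limits in Eq.~(\ref{Q}) exist and ${\rm Im}\,Q\equiv(Q-Q^\dagger)/2i=\Gamma/2$, with $\Gamma={\rm diag}(\Gamma_L,0,\dots,0,\Gamma_R)$ and $\Gamma_{L,R}=-2\,{\rm Im}\,m_{L,R}$. The Landauer formula \cite{Datta} then reads
\begin{equation}
T={\rm tr}(t^\dagger t),\qquad t=\Gamma_R^{1/2}(Q^{-1})_{2n,1}\Gamma_L^{1/2},
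\end{equation}
and the $\tau_k$ are the eigenvalues of $t^\dagger t$.

We use the Poisson formula in the following form \cite{Garnett}. If $f$ is analytic and free of zeros in the upper half-plane and has a bounded continuous argument, then at $z_0=E_0+i\eta$,
\begin{equation}
\ln|f(z_0)|=\int\ln|f(E)|\,dP,\qquad dP=\frac{\eta\,dE}{\pi[(E-E_0)^2+\eta^2]} .
\label{poisson}
\end{equation}

We first prove Eq.~(\ref{law}) by comparing the chain with auxiliary chains whose junctions are altered. Let $U$ be the block-diagonal matrix with $n$ blocks $(1,-1)^{\rm T}$, so that $w=CU=(L_1-R_1,\dots,L_n-R_n)$. Define the $nM\times nM$ matrix
\begin{equation}
X(z)=1-w^\dagger{\cal G}(z)w=-1-U^\dagger Q^{-1}U,
\end{equation}
where we used $\sigma U=-U$ and $U^\dagger U=2$. The columns of $w$ are linearly independent, and hence ${\rm Im}\,X>0$ for ${\rm Im}\,z>0$. We claim that, at almost every real energy,
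\begin{equation}
|\det t|\le|\det(1-sX)|\quad\mbox{for all real diagonal matrices }s.
\label{compare}
\end{equation}

To see this, replace $Q$ by $Q_\lambda=Q+U\lambda U^\dagger$ with $\lambda$ real and diagonal, and let $t_\lambda$ be the resulting transmission matrix. Since ${\rm Im}\,Q_\lambda=\Gamma/2$, the matrix $1-i\Gamma^{1/2}Q_\lambda^{-1}\Gamma^{1/2}$ is unitary, so $|\det t_\lambda|\le1$. By Jacobi's identity for complementary minors, $\det(Q_\lambda^{-1})_{2n,1}$ equals, up to sign, the product of the determinants of the subdiagonal blocks divided by $\det Q_\lambda$. The subdiagonal blocks within the cages do not depend on $\lambda$, while those at the junctions together contribute $\det(1-\lambda)$. Moreover,
\begin{equation}
\frac{\det Q_\lambda}{\det Q}=\det(1+\lambda U^\dagger Q^{-1}U)=\det(1-\lambda)\det(1-sX),\qquad s=\frac{\lambda}{1-\lambda}.
\end{equation}
Thus $|\det t|=|\det t_\lambda|\,|\det(1-sX)|$. This proves Eq.~(\ref{compare}) for a dense set of $s$, and by continuity for all $s$.

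We now let $s$ depend analytically on the energy, keeping it real inside the window only. Fix $z_0$ and put $\omega=P(B)$. Let $\vartheta_a\in(0,\pi/2]$ be the smaller of $\arg X_{aa}(z_0)$ and $\pi-\arg X_{aa}(z_0)$, and define
\begin{equation}
\phi_a=\min\left(\frac{\vartheta_a}{\omega},\frac{\pi}{2}\right),\qquad
\zeta(z)=i+\frac1\pi\int_B\frac{dx}{z-x}.
\end{equation}
The function ${\rm Im}\,\zeta$ lies between 0 and 1. It equals 0 on $B$, 1 on the rest of the real axis, and $1-\omega$ at $z_0$. Take $s_a=c_ae^{\phi_a\zeta}$ if $\arg X_{aa}(z_0)\le\pi/2$, and $s_a=-c_ae^{-\phi_a\zeta}$ otherwise. Choose $c_a\ge0$ so that $|s_aX_{aa}|=\cos\phi_a$ at $z_0$. These choices give
\begin{equation}
s_aX_{aa}=e^{\pm i\phi_a}\cos\phi_a,\qquad |1-s_aX_{aa}|=\sin\phi_a\qquad(z=z_0).
\label{diag}
\end{equation}
Indices with $\phi_a=\pi/2$ have $s_a=0$ and drop out of $f=\det(1-sX)$, so we delete them. Then $f=\pm\det s\,\det(X-s^{-1})$. Since ${\rm Im}(X-s^{-1})>0$, all eigenvalues of this matrix lie in the upper half-plane, and Eq.~(\ref{poisson}) applies to $f$.

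Three estimates complete the argument. On $B$, the matrix $s$ is real, and $|f|\ge|\det t|$ by Eq.~(\ref{compare}). Outside $B$, $\arg s_a$ is $\phi_a$ or $\pi-\phi_a$, and
\begin{equation}
|f|=\left|\det\left(|s|^{1/2}X|s|^{1/2}-|s|s^{-1}\right)\right|\ge\prod_a\sin\phi_a .
\end{equation}
Indeed, the imaginary part of this matrix is at least ${\rm diag}(\sin\phi_a)$, and $|\det(A+iD)|=\det D\,|\det(D^{-1/2}AD^{-1/2}+i)|\ge\det D$ for Hermitian $A$ and positive $D$. At $z_0$, Hadamard's inequality for $1-s^{1/2}Xs^{1/2}$ and Eq.~(\ref{diag}) yield
\begin{equation}
|f(z_0)|^2\le\prod_a(\sin^2\phi_a+\epsilon_a),\qquad
\epsilon_a=\sum_{b\ne a}\frac{|X_{ab}(z_0)|^2}{|X_{aa}(z_0)X_{bb}(z_0)|}.
\end{equation}
Inserting the three estimates into Eq.~(\ref{poisson}), we obtain
\begin{equation}
\frac1\omega\int_B\ln(\tau_1\cdots\tau_M)\,dP\le
\sum_a\left[\ln\sin^2\phi_a+\frac1\omega\ln\left(1+\frac{\epsilon_a}{\sin^2\phi_a}\right)\right].
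\label{local}
\end{equation}
Finally, let $z_0=i\eta$ with $\eta\to\infty$. Then $\pi\eta\,\omega\to W$, $X_{aa}=1+2iv_a/\eta+o(1/\eta)$, and $\epsilon_a=O(\eta^{-2})$. Hence $\phi_a\to\theta_a$ and the second term vanishes. The left side tends to the plain average by monotone convergence, and Eq.~(\ref{law}) follows.

Equation (\ref{local}) is itself a bound, valid for windows of any width near the Fermi level. Its only input is the Green's function at one complex energy. For a single-channel dimer, $X=(1-m_L)(1-m_R)/(1-m_Lm_R)$, which approaches $1$ for a weak bond and $-1$ for a strong one. The angle $\vartheta$ is small in both limits, so Eq.~(\ref{local}) also detects the bottleneck formed by a very strong bond.

Next, we show that Eq.~(\ref{law}) cannot be improved. It suffices to treat $M=1$, since $M$ uncoupled chains give the general case. Let $B$ be a closed interval in the interior of a slightly larger interval $B'=[E_-,E_+]$. Choose $\theta'_j\in(0,\pi/2)$ close to $\theta_j$ such that $v'_j\equiv\theta'_j|B'|/2\pi<v_j$, and put
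\begin{equation}
\mu_j(z)=\frac{A_j-1}{A_j+1},\qquad A_j=\left(\frac{z-E_-}{z-E_+}\right)^{\theta'_j/\pi}.
\end{equation}
The function $\mu_j$ is bounded, is real on the real axis outside $B'$, and behaves as $v'_j/z$ at infinity. Inside $B'$ we have $\arg A_j=-\theta'_j$, and we write $\mu_j=\alpha_j-i\gamma_j$. It follows that
\begin{equation}
\mu_j(z)=\frac1\pi\int_{B'}\frac{\gamma_j(x)\,dx}{z-x},\qquad \frac{2\gamma_j}{|1-\mu_j^2|}=\sin\theta'_j .
\label{mu}
\end{equation}

We give the end pieces the spectral densities $\gamma_1/\pi$ and $\gamma_n/\pi$. The inner unit $j$ receives the levels $x_k=k\delta_j\in B'$, on which $R_{j-1}$ has the components $[\delta_j\gamma_{j-1}(x_k)/\pi]^{1/2}$ and $L_j$ has the components $(-1)^k[\delta_j\gamma_j(x_k)/\pi]^{1/2}$. Remote levels restore the prescribed norms of $L_j$ and $R_j$. As $\delta_j\to0$, the Green's function of this unit on $(R_{j-1},L_j)$ becomes
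\begin{equation}
g=\begin{pmatrix}
\alpha_{j-1}+\gamma_{j-1}\cot\varphi_j & \sqrt{\gamma_{j-1}\gamma_j}/\sin\varphi_j\\
\sqrt{\gamma_{j-1}\gamma_j}/\sin\varphi_j & \alpha_j+\gamma_j\cot\varphi_j
\end{pmatrix},\qquad\varphi_j=\frac{\pi E}{\delta_j},
\label{unit}
\end{equation}
with an error whose effect on $\ln T$ vanishes uniformly on $B$ \cite{note-limit}.

Let $m_j$ be the Green's function of the first $j$ pieces, joined together, on $L_j$. Then $m_1=\mu_1$ and $m_j=g_{22}+g_{12}^2/(m_{j-1}^{-1}-g_{11})$. With Eq.~(\ref{unit}), this recursion takes the form
\begin{equation}
u_j=e^{2i\varphi_j}\rho_{j-1},\qquad
u_j\equiv\frac{m_j-\mu_j}{m_j-\mu_j^*},\qquad
\rho_j\equiv\frac{1-\mu_j^*m_j}{1-\mu_jm_j},
\end{equation}
and $u_1=0$. Eliminating $m_j$ and using Eq.~(\ref{mu}), we find
\begin{equation}
1-|\rho_j|^2=\frac{(1-|u_j|^2)\sin^2\theta'_j}{|1-r_ju_j|^2},\qquad
r_j=\frac{1-|\mu_j|^2}{1-\mu_j^2},\qquad |r_j|=\cos\theta'_j .
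\end{equation}
Since $T=-4\gamma_n\,{\rm Im}\,m_n/|1-\mu_nm_n|^2=1-|\rho_n|^2$, we arrive at
\begin{equation}
\ln T=\sum_{j=1}^n\ln\sin^2\theta'_j-\sum_{j=2}^n\ln\left|1-r_j\rho_{j-1}e^{2i\varphi_j}\right|^2 .
\label{phases}
\end{equation}
Let the $1/\delta_j$ grow in proportion to fixed rationally independent numbers. By the Riemann-Lebesgue lemma, the average over $B$ then becomes an independent average over $E$ and all the phases. Because $\rho_{j-1}$ involves only the earlier phases, each term of the second sum has zero mean over its own phase, as in Ref.~\cite{Anderson}. Letting $\theta'_j\to\theta_j$ completes the proof of result (1). Thus no tuning of the interference between the units can beat the value reached with random phases.

We turn to the total conductance. The proof of Eq.~(\ref{total}) rests on the following inequality. If $\nu$ is a measure with values in a finite-dimensional Hilbert space and with total variation $\|\nu\|$, then
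\begin{equation}
\langle\ln\|F\|\rangle_B\le\ln\frac{2\pi\|\nu\|}{W},\qquad F(z)=\int\frac{d\nu(x)}{z-x}.
\label{cauchy}
\end{equation}
A scalar counterpart for averages over the whole unit circle is found in Ref.~\cite{Brevig}.

It is enough to consider a finite sum $F=\sum_ke_k/(z-x_k)$ \cite{note-measure}. Regard the vectors $e_k$ as real vectors of twice the dimension, and let $q(z)$ be the same sum formed with these real vectors. On the real axis, $q$ is real and $|q|=\|F\|$. With $\kappa=\pi\sum_k|e_k|/W$, define
\begin{equation}
p(z)=2i\kappa+\frac\kappa\pi\int_B\frac{dx}{z-x}-\sum_k\frac{|e_k|}{z-x_k},\qquad f=p^2-q\cdot q,
\end{equation}
where the dot product involves no complex conjugation. In the upper half-plane, ${\rm Im}\,p>|{\rm Im}\,q|$. If $f$ is real at a point there, then ${\rm Re}\,p\;{\rm Im}\,p={\rm Re}\,q\cdot{\rm Im}\,q$, which forces $|{\rm Re}\,p|\le|{\rm Re}\,q|$ and hence $f<0$. Thus $f$ avoids $[0,\infty)$, and Eq.~(\ref{poisson}) applies.
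On the real axis, $f=(p-|q|)(p+|q|)$. Outside $B$, ${\rm Im}\,p=2\kappa$ and $|f|\ge4\kappa^2$. On $B$, ${\rm Im}\,p=\kappa$ and $|f|\ge|{\rm Im}[(p-|q|)(p^*+|q|)]|=2\kappa|q|$. The choice of $\kappa$ cancels the $1/z$ term of $p$, and therefore
\begin{equation}
\int_B\ln\frac{\|F\|}{2\kappa}\,dP\le\ln\frac{|f(i\eta)|}{4\kappa^2}=O(\eta^{-2}).
\end{equation}
Multiplying by $\pi\eta$ and letting $\eta\to\infty$ proves Eq.~(\ref{cauchy}).

To apply it, let ${\cal G}_j$ be the resolvent of the first $j$ pieces joined together, $m_j=L_j^\dagger{\cal G}_jL_j$, and $F_j=L_j^\dagger{\cal G}_jR_{j-1}$. Block elimination in $Q$ from the left gives $(Q^{-1})_{2n,1}=YF_n\cdots F_2$ with $Y=(1-m_nm_R)^{-1}$. Hence, with the Hilbert-Schmidt norm,
\begin{equation}
T\le{\rm tr}\,\Gamma_L\;{\rm tr}(Y^\dagger\Gamma_RY)\prod_{j=2}^n\|F_j\|^2 .
\label{product}
\end{equation}
The spectral theorem gives $\int{\rm tr}\,\Gamma_L\,dE\le2\pi\|V_1\|_1$. Likewise, $R_n^\dagger{\cal G}R_n=m_RY$ and
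\begin{equation}
-2\,{\rm Im}(m_RY)=Y^\dagger\left[\Gamma_R-2m_R^\dagger({\rm Im}\,m_n)m_R\right]Y\ge Y^\dagger\Gamma_RY,
\end{equation}
so that $\int{\rm tr}(Y^\dagger\Gamma_RY)\,dE\le2\pi\|V_n\|_1$. By Jensen's inequality, the geometric means of the first two factors in Eq.~(\ref{product}) are at most $\Theta_1$ and $\Theta_n$. Each $F_j$ has the form (\ref{cauchy}) with $d\nu=L_j^\dagger\,d\Pi\,R_{j-1}$, where $\Pi$ is the spectral resolution belonging to ${\cal G}_j$. The Cauchy-Schwarz inequality gives $\|\nu\|^2\le\|V_{j-1}\|_1\|V_j\|_1$, so the geometric mean of $\|F_j\|^2$ is at most $\Theta_{j-1}\Theta_j$. The product of these bounds is Eq.~(\ref{total}). Its constant is optimal because the chains constructed above approach $\sum_j\ln\sin^2\Theta_j$, and $\sin\Theta/\Theta\to1$ for weak junctions.

We now derive result (3). Equation (\ref{decay}) follows by applying Eq.~(\ref{law}) to bounded subsets of the set in question. For its optimality, take an interval $B$ slightly shorter than the right side of Eq.~(\ref{decay}), so that all $\theta'_j$ can be given a common value with $\sin^2\theta'>e^{-\beta}$. The terms in the second sum of Eq.~(\ref{phases}) are uniformly bounded and mutually orthogonal under the phase average. The variance of $\ln T$ is thus $O(n)$, and $T\ge e^{-\beta n}$ on all but a fraction $O(1/n)$ of $B$.

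For Eq.~(\ref{current}), let $\tilde T(x)$ be the decreasing rearrangement of $T$ on any bounded energy range. Equation (\ref{law}) states that $\int_0^x\ln\tilde T\le-2n\int_0^xh$, where $h=0$ for $x\le4v$ and
\begin{equation}
h=\theta\cot\theta-\ln\sin\theta,\qquad\theta=2\pi v/x,
\end{equation}
for $x>4v$. Convexity gives $e^{-2nh}-\tilde T\ge\tilde T\,(-2nh-\ln\tilde T)$. The integral of the right side is nonnegative, because $\tilde T$ decreases and the bracket has nonnegative partial integrals. Also $dh/d\ln x=\theta^2/\sin^2\theta\ge1$, so $e^{-h}\le4v/x$ for $x>4v$. Therefore $\int T\,dE\le4v+\int_{4v}^\infty(4v/x)^{2n}dx$, which is the upper bound.
For the lower bound, result (1) and Jensen's inequality give $J_n\ge(2\pi v/\theta)\sin^{2n}\theta$ for $0<\theta\le\pi/2$. At $\theta=\pi/2-1/(\pi n)$, this is at least $4v(1-y)/(1-2y)\ge4v(1+y)$ with $y=1/(\pi^2n)$. Consequently, the largest Landauer current at any bias tends to the value $(2e/h)4v$ of a perfect atomic chain, with an excess of order exactly $1/n$.

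Finally, we apply these results to C$_{20}$, keeping only the partly filled fourfold $G_u$ level of each cage. In the H\"uckel model, this level is the null space of the adjacency matrix of the dodecahedron. Its projector has diagonal elements $4/20$. Its elements between neighboring atoms vanish, because the three neighbors of an atom are equivalent and their amplitudes sum to zero. If $b$ is the hopping of an intercage bond, a single-bonded junction therefore has one singular value $v=|b|/5$. A double-bonded junction, which joins two edges, has two singular values of the same size.
The resulting bounds are listed in Table~\ref{tbl:bounds}. Within this truncation, they hold for any choice of the bonded atoms or edges, any splitting or charging shift of the level on each cage, and any electrodes. For example, over a window of width $1.6|b|$, the geometric mean of the conductance of a single-bonded chain is at most $2^{-(N-1)}$G$_0$.

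The same model shows why a window is necessary. Take identical undistorted cages bonded at antipodal sites, and attach the electrodes at the corresponding end sites. Since $G_u$ is odd under inversion, each channel reduces to a uniform chain of $N$ orbitals. With a self-energy $-i\Delta$ at both ends, its transmission at the center of the level is $4\Delta^2v^2/(\Delta^2+v^2)^2$ for even $N$ and 1 for odd $N$. A drop from the monomer to the dimer at one energy thus need not persist in the trimer. The contrasting Fermi-level results of Refs.~\cite{Roland,Otani,Ono} are all compatible with Eq.~(\ref{decay}): orientation and doping can move the well-conducting energies onto the Fermi level, while the junctions limit their total width.

In summary, we have proved that the losses imposed by the junctions of a molecular chain multiply, for any number of cages and any electrodes. The factor $\sin^2(2\pi v/W)$ is optimal for the conductance of single-channel chains and for the product of the channel transmissions of multichannel chains. For the total conductance of multichannel chains, our bound is optimal in the limit of weak junctions, and its best form for strong junctions remains open. Optimality refers to the class of all molecules with the given junctions, and a particular C$_{20}$ chain may lie well below the bounds. We have assumed coherent one-electron transport and have not evaluated the junction parameters from first principles. For covalently bonded cages treated with all their valence orbitals, the hoppings are large, and Eq.~(\ref{local}) is the appropriate form for such an evaluation.

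\begin{table}[htbp]
\caption{Upper bounds from Eq.~(\ref{law}) for chains of $N$ C$_{20}$ cages in the $G_u$ model. The entries bound the geometric mean over the window of $T$ for single-bonded chains, and of $\sqrt{\tau_1\tau_2}$ for double-bonded chains.}
\label{tbl:bounds}
\begin{tabular}{c|c|cccc}\hline\hline
$W/|b|$ & $\theta$ & $N=2$ & $N=3$ & $N=4$ & $N=5$\\ \hline
0.8 & $\pi/2$ & 1 & 1 & 1 & 1\\
1.2 & $\pi/3$ & 3/4 & 9/16 & 27/64 & 81/256\\
1.6 & $\pi/4$ & 1/2 & 1/4 & 1/8 & 1/16\\
2.4 & $\pi/6$ & 1/4 & 1/16 & 1/64 & 1/256\\ \hline\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{note-limit}
In each sum over $k$, subtract from the density $\gamma_{j-1}$, $\gamma_j$, or $\sqrt{\gamma_{j-1}\gamma_j}$ its value at $E$. The difference quotient is continuous on $B'\times B$. Its Riemann sums therefore converge uniformly, and its alternating sums tend uniformly to zero. The subtracted parts follow from $\sum_k(\varphi-k\pi)^{-1}=\cot\varphi$ and $\sum_k(-1)^k(\varphi-k\pi)^{-1}=1/\sin\varphi$. Restricting these series to $B'$ adds $\pi^{-1}\ln[(E-E_-)/(E_+-E)]+o(1)$ to the first and $o(1)$ to the second. Together with Eq.~(\ref{mu}), this gives Eq.~(\ref{unit}) with a uniform additive error $o(1)$. The squared norms of $L_j$ and $R_j$ tend to $v'_j<v_j$. Each deficit, including those in the end pieces, is placed on a separate level whose energy tends to infinity, which adds another $o(1)$. Now $T^{-1/2}=|\det Q|/(2\sqrt{\gamma_1\gamma_n}\prod|g_{12}|)$, and $\det Q$ is an affine function of $(g_{11},g_{22},\det g)$ for each unit. After multiplication by $\sin\varphi_j$, these three quantities are bounded and have errors $o(1)$, and $g_{12}$ is bounded away from zero. Hence $T^{-1/2}\ge1$ has a uniform error $o(1)$, and so has $\ln T$.
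\bibitem{note-measure}
Concentrate the values of $\nu$ on the cells of finer and finer partitions at single points. This gives finite sums $F^{(l)}$ that converge to $F$ in the upper half-plane and have total variation at most $\|\nu\|$. Append to $F$ and to every $F^{(l)}$ an orthogonal component $\varepsilon/z$. The Poisson-Jensen inequality, applied to the scalar projections of the rational function $F^{(l)}$, bounds $\ln\|F^{(l)}(E+i\eta)\|$ by the Poisson average of its boundary values. Equation (\ref{cauchy}) for finite sums holds on every translate of $B$, so $\langle\ln\|F^{(l)}(E+i\eta)\|\rangle_B\le\ln[2\pi(\|\nu\|+\varepsilon)/W]$. The added component bounds the integrand from below. Fatou's lemma thus allows $l\to\infty$ and then $\eta\to0$. Finally, drop the added component and let $\varepsilon\to0$.
\end{thebibliography}

\end{document}
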